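\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Lens}{\mathbf{Lens}}

\title{Pullbacks of lenses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that no algorithm can tell whether a cospan of delta lenses between finite categories has a pullback. A pullback, when there is one, is always the proxy pullback of Johnson and Rosebrugh, so this settles in the negative Di~Meglio's problem of finding a tractable condition on a cospan for its proxy pullback to be a real one. For split opfibrations such a condition does exist, and is given. Aperiodic tilings provide squares of lenses which are pullbacks among finite categories but not among small ones.
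\end{abstract}

\tableofcontents

\section*{Introduction}

A delta lens \cite{DXC} is a functor together with a functorial choice of liftings, or equivalently a functor with a compatible cofunctor \cite{Agu,AU}. Symmetric lenses are represented by spans of these, and one would like to compose the spans by pullback. Johnson and Rosebrugh \cite{JR} observed that the pullback of the underlying functors carries natural liftings, which is enough for that purpose. The resulting square, now called the \emph{proxy pullback}, need not be a pullback in the category $\Lens$ of small categories and lenses.

The study of limits in $\Lens$ was begun by Chollet, Clarke, Johnson, Songa, Wang and Zardini \cite{CCJ}. Di~Meglio showed that pullbacks do not always exist \cite{DiM1}, and in \cite{DiM2} he gave three conditions which together are necessary and sufficient for a proxy pullback to be a pullback. Two of them quantify over all cones, so they cannot be checked by looking at the cospan. For cospans over the terminal category he reduced them to a simple test, namely that one of the two categories be discrete. He left open the problem of finding a tractable characterization for general cospans \cite[Section~1]{DiM2}.

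Our main result is that there is none. The problem is equivalent to the halting problem, even for finite categories, and even with one leg of the cospan fixed. The difficulty lies entirely in one of the three conditions, compatibility. A cone which violates it may be forced to go on violating it forever, and we arrange that it can do so only by tiling the plane.

Section 1 recalls lenses and Di~Meglio's conditions. In Section 2 we show that $\Lens$ has no pullbacks other than proxy pullbacks, and in Section 3 we find the desired characterization in the case of split opfibrations.

Section 4 restates the domino problem in a form suited to lenses. The device used there, of comparing two projections of one word, is borrowed from the undecidability proofs for games of incomplete information of Peterson and Reif \cite{PR79} and Pnueli and Rosner \cite{PR90}. The cospan is constructed in Section 5 and its cones are analyzed in Section 6. Section 7 contains the main theorem and its variant for the category of finite categories.

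\section{Lenses and cones}

Arrows inside a category are composed in diagrammatic order, so $fg$ is $f$ followed by $g$. Functors and lenses are composed in the usual order, with $\circ$.

\begin{definition}
A \emph{lens} $F\colon\A\to\C$ is a functor together with, for each object $a$ and each arrow $u$ out of $Fa$, an arrow $F^a(u)$ out of $a$, called the \emph{lift} of $u$, such that
\[
F(F^a(u))=u,\qquad F^a(1)=1,\qquad F^a(uu')=F^a(u)\,F^{a'}(u'),
\]
where $a'$ is the codomain of $F^a(u)$.
\end{definition}

Lenses compose by $(F\circ P)^x(u)=P^x(F^{Px}(u))$. An arrow of $\A$ is \emph{vertical} if $F$ sends it to an identity.

Consider a cospan of lenses
\[
\A\xrightarrow{\ F\ }\C\xleftarrow{\ G\ }\B .
\]
A \emph{cone} is a small category $\X$ with lenses $P\colon\X\to\A$ and $Q\colon\X\to\B$ such that $F\circ P=G\circ Q$ as lenses. Thus an arrow $u$ of $\C$ has the same lift to $\X$ whichever way round we go, and we call this its \emph{common lift}. A \emph{map of cones} is a lens commuting with the legs, and a pullback is a terminal cone.

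Let $\K=\A\times_\C\B$ be the pullback of the underlying functors. Every cone has a comparison functor $R\colon\X\to\K$. We call $Rk$ the \emph{label} of an arrow $k$ of $\X$. Maps of cones preserve labels. The category $\K$ is itself a cone, with lifts
\[
P^{(a,b)}(f)=(f,\,G^b(Ff)),\qquad Q^{(a,b)}(g)=(F^a(Gg),\,g),
\]
and this cone is the \emph{proxy pullback}.

\begin{definition}[\cite{DiM2}]
A cone $\X$ is
\begin{itemize}
\item \emph{compatible} if $Q(P^x(f))=G^{Qx}(Ff)$ and $P(Q^x(g))=F^{Px}(Gg)$ for all $x$, $f$, $g$, that is, if $R$ preserves lifts;
\item \emph{sync-minimal} if every arrow is a composite of lifts along $P$ and $Q$;
\item \emph{independent} if any two composites of lifts with the same domain and the same label are equal.
\end{itemize}
\end{definition}

The next proposition collects what we need from \cite{DiM2}. We recall the proof, as we will also use it for finite categories.

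\begin{proposition}[Di Meglio]\label{Prop-DM}
(1) A cone which has a map to $\K$ is compatible and independent.

\noindent (2) If $\K$ is sync-minimal, then every compatible independent cone has exactly one map to $\K$.

\noindent (3) If $\K$ is a pullback, then it is sync-minimal.
\end{proposition}

\begin{proof}
A map of cones $H\colon\X\to\K$ has underlying functor $R$, and $H^x$ takes each lift in $\K$ to the corresponding lift in $\X$. Applying $R$ gives compatibility. It also follows that $k=H^x(Rk)$ for every composite of lifts $k$, which gives independence. This is (1).

For (2), we must define $H^x(\kappa)$ by writing $\kappa$ as a composite of lifts and performing the same lifts in $\X$. Compatibility says that this can be done and that the result has label $\kappa$. Independence says that the result does not depend on the decomposition, and the lens laws follow.

For (3), the composites of lifts form a subcategory of $\K$ with the same objects, and this is a cone. Its inclusion must underlie a lens, so it contains all arrows.
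\end{proof}

\begin{example}\label{Ex-drag}
Let $\C$ be a single arrow $u\colon0\to1$. Let $\A$ have a second arrow $\alpha$ parallel to $u$, and let $\B$ be the chain $0\xrightarrow{u}1\xrightarrow{\beta}1'$ with $\beta$ vertical. In $\K$ the lift of $\alpha$ is $(\alpha,u)$. If we change it to $(\alpha,u\beta)$ and leave everything else alone, we still have a cone, but an incompatible one. The lift of $\alpha$ now drags $\beta$ along with it.
\end{example}

\section{Pullbacks are proxy pullbacks}

Proposition \ref{Prop-DM} leaves open the possibility that a cospan has a pullback different from $\K$. This does not happen.

\begin{theorem}\label{Thm-Proxy}
If a cospan of lenses has a pullback, then the proxy pullback is a pullback. The same holds in the full subcategory of finite categories.
\end{theorem}

\begin{proof}
Let $\Z$ be a pullback and $H\colon\K\to\Z$ the unique map of cones, so that $R\circ H=1_\K$. We first show that $H$ is onto on objects.

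Let $z$ be an object of $\Z$ and put $\ell=Rz$. Let $\Y$ be the disjoint union $\K+\Z$ with an arrow $\varphi\colon\ell\to z$ freely adjoined. Its new arrows are the formal composites $k\varphi k'$, with $k$ in $\K$ and $k'$ in $\Z$. Give $\varphi$ the label $1_\ell$, and keep the lifts of $\K$ and $\Z$ as they are. Then $\Y$ is a cone, so there is a map of cones $N\colon\Y\to\Z$. The inclusion $\Z\to\Y$ is a map of cones, so $N$ is the identity on $\Z$.

We claim that no lift along $N$ involves $\varphi$. Let $\Y'$ be constructed like $\Y$ but with two arrows $\varphi_1$, $\varphi_2$. The functor $\Y'\to\Y$ which identifies them has two sections $J_1$, $J_2$, both the identity on objects. Using these as lifts gives two maps of cones $D_1,D_2\colon\Y'\to\Y$. As $\Z$ is terminal, $N\circ D_1=N\circ D_2$. Comparing lifts, we see that $J_1$ and $J_2$ agree on every $N^y(k)$, which proves the claim.

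It follows that $N$ restricts to a map of cones $\K\to\Z$, which must be $H$. It also follows that $N^\ell(N\varphi)$ is an arrow of $\K$. Its label is that of $\varphi$, so it is $1_\ell$. Hence $N\varphi$ is an identity, and $H\ell=N\ell=Nz=z$.

A lens which is onto on objects is onto on arrows, and $H$ is one-to-one because $R\circ H=1_\K$. So $H$ is an isomorphism of categories. Its lifts are then given by its inverse, so it is an isomorphism in $\Lens$. Finally, if $\K$ and $\Z$ are finite then so are $\Y$ and $\Y'$.
\end{proof}

\section{Split opfibrations}

A lens $F$ is a \emph{split opfibration} if every arrow $f$ out of $a$ factors uniquely as $F^a(Ff)\,\nu$ with $\nu$ vertical. Call an object \emph{movable} if it is the domain of a vertical arrow other than the identity.

\begin{theorem}\label{Thm-Opfib}
A cospan of split opfibrations has a pullback if and only if there is no object $(a,b)$ of $\K$ with both $a$ and $b$ movable.
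\end{theorem}

\begin{proof}
Suppose there is no such object. Every arrow of $\K$ is a common lift followed by a pair $(\nu,\nu')$ of vertical arrows, one of which is an identity. So $\K$ is sync-minimal.

Let $\X$ be a cone. If $\nu\ne1$ is vertical in $\A$, then $Q(P^x(\nu))$ is vertical and $Qx$ is not movable, so it is an identity. The same holds with the sides exchanged. By the factorization, $\X$ is compatible.

Now take a composite of lifts in $\X$. Using the factorizations in $\A$ and $\B$, we can rewrite it as one common lift followed by lifts of vertical arrows, none of them identities. A lift of such an arrow of $\A$ leaves the object of $\B$ unchanged, and that object is not movable, so the next one comes from $\A$ too. The same is true for $\B$. Thus the composite is a common lift followed by the lift of a single vertical arrow, and it is determined by its label. So $\X$ is independent and Proposition \ref{Prop-DM} applies.

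Conversely, suppose $\nu$ and $\nu'$ are vertical non-identity arrows out of $a$ and $b$. For fibres $\A_c$ and $\B_c$, let $\A_c\,\square\,\B_c$ be their funny tensor product \cite{FLK}. Its objects are pairs, and its arrows are the strings of non-identity arrows taken alternately from the two factors. This is functorial in $c$. Its Grothendieck construction is a cone, in which the lift of $F^a(u)\,\nu$ is $u$ followed by the string $\nu$, and similarly for $\B$. The strings $\nu\nu'$ and $\nu'\nu$ are distinct and have the same label, so this cone is not independent. By Proposition \ref{Prop-DM} and Theorem \ref{Thm-Proxy} there is no pullback.
\end{proof}

Taking $\C$ terminal, we see that $\A$ and $\B$ have a product in $\Lens$ exactly when one of them is discrete. That this is the condition for the \emph{proxy} product to be a product is Di~Meglio's result mentioned in the introduction.

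\section{Growth problems}

All monoid actions will be on the right.

\begin{definition}
A \emph{growth problem} consists of a finite monoid $M$, finite $M$-sets $T$ of \emph{colours} and $\Sigma$ of \emph{letters}, and relations $\Delta_\sigma\subseteq T\times T$, for $\sigma\in\Sigma$, such that $(\tau,\tau')\in\Delta_\sigma$ implies $(\tau m,\tau'm)\in\Delta_{\sigma m}$.

A \emph{solution} is a non-empty $M$-set $W$ with equivariant maps
\[
\chi\colon W\to T,\qquad {*}\colon W\times\Sigma\to W
\]
such that $(\chi(w),\chi(w*\sigma))\in\Delta_\sigma$ for all $w$ and $\sigma$.
\end{definition}

Equivariance of $*$ means that $(w*\sigma)m=(wm)*(\sigma m)$. We extend $*$ to words in $\Sigma$ by iteration.

A \emph{tile set} is a finite set $\Theta$ with two relations $E_h,E_v\subseteq\Theta\times\Theta$. A \emph{tiling} is a function $\mathbb Z^2\to\Theta$ under which horizontal neighbours are related by $E_h$ and vertical ones by $E_v$. By compactness, there is a tiling if and only if the quadrant $\mathbb N^2$ can be tiled. A tiling is \emph{periodic} if it has periods $(n,0)$ and $(0,n)$ for some $n>0$.

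We associate a growth problem to a tile set. Let $M=\{1,\pi_1,\pi_2\}$ with $\pi_i\pi_j=\pi_i$, and let $\Sigma=\{h,v\}^2$ with
\[
(\sigma_1,\sigma_2)\pi_i=(\sigma_i,\sigma_i).
\]
The letters act on the set of \emph{states} $\{0,1,\infty\}$ as follows. The diagonal letters $(h,h)$ and $(v,v)$ fix every state. We put $0\cdot(h,v)=1$ and $1\cdot(v,h)=0$, and in all other cases the result is $\infty$.

A colour is a triple $(q,\theta_1,\theta_2)$ consisting of a state and two tiles, with $\theta_1=\theta_2$ if $q=0$. The action is
\[
(q,\theta_1,\theta_2)\pi_i=(0,\theta_i,\theta_i).
\]
Two colours $(q,\theta_1,\theta_2)$ and $(q',\theta_1',\theta_2')$ are related by $\Delta_\sigma$ if $q'=q\cdot\sigma$ and $(\theta_i,\theta_i')\in E_{\sigma_i}$ for $i=1,2$. As diagonal letters fix the state $0$, this is a growth problem.

\begin{proposition}\label{Prop-Tile}
This growth problem has a solution if and only if there is a tiling. It has a finite solution if and only if there is a periodic tiling.
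\end{proposition}

\begin{proof}
Let $f$ be a tiling. Take for $W$ the set of words in $\Sigma$, with $M$ acting letter by letter and $w*\sigma=w\sigma$. Let $n_i(w)\in\mathbb N^2$ count the $h$'s and the $v$'s among the $i$th components of the letters of $w$. If $0\cdot w=0$ then $n_1(w)=n_2(w)$, so
\[
\chi(w)=\bigl(0\cdot w,\ f(n_1(w)),\ f(n_2(w))\bigr)
\]
is a colour. This is a solution. If $f$ has periods $(n,0)$ and $(0,n)$, we get a finite one by identifying words which give the same state and the same counts modulo $n$.

Conversely, let $W$ be a solution. Choose any element and multiply it by $\pi_1$, to get an $x$ with $x\pi_1=x\pi_2=x$. Its colour has state $0$, so that of $x*w$ has state $0\cdot w$. For a word $u$ in $h$ and $v$, let $\bar u$ be the corresponding word in diagonal letters, and write
\[
\chi(x*\bar u)=(0,g(u),g(u)).
\]
Then $(g(u),g(uh))\in E_h$ and $(g(u),g(uv))\in E_v$.

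Now let $w=\bar u\,(h,v)(v,h)\,\bar u'$. We have $0\cdot w=0$, so $\chi(x*w)\pi_1=\chi(x*w)\pi_2$. By equivariance this says that $\chi(x*(w\pi_1))=\chi(x*(w\pi_2))$, that is,
\[
g(u\,hv\,u')=g(u\,vh\,u').
\]
So $g(u)$ depends only on the numbers of $h$'s and $v$'s in $u$, and $g$ is a tiling of the quadrant.

If $W$ is finite, then $x*\bar h^{\,i}=x*\bar h^{\,i+k}$ for some $i$ and some $k>0$. Then $g(h^iu)=g(h^{i+k}u)$ for all $u$, and there is a similar equation for $v$. So $g$ is periodic in both directions on a smaller quadrant, and from there it extends to a periodic tiling.
\end{proof}

\section{The cospan}

Fix a growth problem. We first construct a cospan $\A_0\to\C_0\leftarrow\B_0$ by generators and relations, and bring in $M$ at the end. Relations are written as rules $\Rightarrow$, and a rule is imposed wherever its left side is a path. The index $j$ always ranges over $1,2$.

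The category $\C_0$ has objects $0,1,2,3$, edges
\[
0\xrightarrow{\ s\ }1\xrightarrow{\ t\ }2\xrightarrow{\ r\ }3,\qquad
d_j\colon2\to0,\qquad e_j\colon3\to1,
\]
and rules
\[
\text{(C1)}\ \ s\,t\,d_j\Rightarrow1,\qquad\qquad
\text{(C2)}\ \ r\,e_j\Rightarrow d_j\,s .
\]
We call the $d_j$ and $e_j$ \emph{returns}.

Each object of $\A_0$ or $\B_0$ will have one \emph{plain} edge over each edge of $\C_0$ leaving its image. Plain edges keep their names and are subject to (C1) and (C2). There will also be some \emph{extra} edges.

The category $\A_0$ has objects $0$, $1_\epsilon$, $2_\epsilon$, $3_\epsilon$, where $\epsilon\in\{\bot,\top\}$. Its plain edges are
\[
s\colon0\to1_\bot,\quad t\colon1_\epsilon\to2_\epsilon,\quad r\colon2_\epsilon\to3_\bot,\quad
d_j\colon2_\epsilon\to0,\quad e_j\colon3_\epsilon\to1_\epsilon .
\]
Its extra edges are $\alpha\colon0\to1_\top$ over $s$ and $\alpha'\colon2_\top\to3_\top$ over $r$, with rules
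\[
\text{(A1)}\ \ \alpha\,t\,d_j\Rightarrow1,\qquad\qquad
\text{(A2)}\ \ \alpha'e_j\Rightarrow d_j\,\alpha .
\]

For $\B_0$, we add a symbol $\bot$ to each of $T$ and $\Sigma$, and let $\Delta_\bot$ be the diagonal of $T$. The objects are
\[
0,\qquad 1_\tau,\qquad 2_\sigma,\qquad 3_{\sigma,p},
\]
where $\tau\in T\cup\{\bot\}$, $\sigma\in\Sigma\cup\{\bot\}$ and $p=(p_1,p_2)\in\Delta_\sigma\cup\{(\bot,\bot)\}$. The plain edges are
\[
s\colon0\to1_\bot,\quad t\colon1_\tau\to2_\bot,\quad r\colon2_\sigma\to3_{\sigma,(\bot,\bot)},\quad
d_j\colon2_\sigma\to0,\quad e_j\colon3_{\sigma,p}\to1_{p_j}.
\]
The extra edges are
\[
\begin{array}{lll}
\beta_\tau\colon1_\bot\to1_\tau & (\tau\in T), & \text{vertical},\\[2pt]
t_\sigma\colon1_\tau\to2_\sigma & (\tau\in T,\ \sigma\in\Sigma), & \text{over } t,\\[2pt]
\gamma_p\colon3_{\sigma,(\bot,\bot)}\to3_{\sigma,p}\quad & (\sigma\in\Sigma\cup\{\bot\},\ p\in\Delta_\sigma),\quad & \text{vertical},
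\end{array}
\]
with rules
\[
\begin{array}{ll}
\text{(B1)}\ \ \beta_\tau\,t\,d_j\Rightarrow t\,d_j,\qquad\qquad & \text{(B2)}\ \ t_\sigma\,d_1\Rightarrow t\,d_1,\\[3pt]
\text{(B3)}\ \ \beta_\tau\,t_\sigma\,d_2\Rightarrow t\,d_2, & \text{(B4)}\ \ \gamma_p\,e_j\Rightarrow e_j\,\beta_{p_j}.
\end{array}
\]
Note that there is no $t_\sigma$ at $1_\bot$.

The \emph{shadow} of a path is the path of $\C_0$ obtained by erasing the vertical edges and replacing each of the others by the edge under it. The two sides of each rule have shadows which are equal in $\C_0$, so we get functors $\A_0\to\C_0\leftarrow\B_0$. Lifting paths to plain paths makes them lenses.

The idea is this. In an incompatible cone the lift of $\alpha$ may drag some $\beta_\tau$ along, as in Example \ref{Ex-drag}, and $\tau$ will be the colour of the object we started from. We can then lift $t_\sigma d_2$, which leads to a new object, and $\alpha'$ checks its colour against the old one. In a compatible cone, $\alpha$ must be followed by an explicit $\beta_\tau$ before $t_\sigma$ can be used, and then (B3) and (A1) take us back to the start.

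To describe $\K_0=\A_0\times_{\C_0}\B_0$, we use a fourth graph, whose vertices are the objects $(a,b)$ of $\K_0$. Its edges at $(a,b)$ are the edges of $\A_0$ at $a$ and those of $\B_0$ at $b$, each paired with the lift of its shadow on the other side. Plain edges are counted only once. We call its paths \emph{mixed}, and apply all eight rules to them.

A mixed path has an $\A$-part and a $\B$-part, and so a \emph{value} in $\K_0$, which the rules do not change. The extra edges of $\A_0$ lie over $s$ and $r$, whereas those of $\B_0$ lie over $t$ and identities. So mixed paths correspond bijectively to pairs of paths, one in $\A_0$ and one in $\B_0$, with the same shadow.

\begin{lemma}\label{Lem-NF}
In each of the four graphs:

\noindent (1) every path reduces to a unique irreducible path;

\noindent (2) the shadow of an irreducible path is irreducible;

\noindent (3) there are only finitely many irreducible paths.
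\end{lemma}

\begin{proof}
(1) To a path associate three numbers: its length, the number of pairs consisting of a non-return and a later return, and the number of edges of the form $t_\sigma$. Every rule decreases this triple lexicographically, so reduction terminates.

Each left side contains exactly one return, at its end. So if two occurrences of left sides overlap, one is a suffix of the other. By inspection this happens only when they coincide. Reduction is therefore locally confluent, and Newman's lemma \cite{New} gives uniqueness.

(2) Consider a stretch of a path with shadow $s\,t\,d_j$. It consists of $s$ or $\alpha$, then possibly a $\beta_\tau$, then $t$ or $t_\sigma$, then $d_j$. If there is no $\beta_\tau$ there can be no $t_\sigma$, and (C1) or (A1) applies. If there is a $\beta_\tau$, one of (B1), (B2), (B3) applies. Likewise, a stretch with shadow $r\,e_j$ consists of $r$ or $\alpha'$, possibly a $\gamma_p$, and $e_j$. One of (C2), (A2), (B4) applies to it.

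(3) In $\C_0$, the first return after an $s$ or an $r$ completes a left side. So an irreducible path has no $s$ or $r$ before its last return, and its length is at most $6$. In the other graphs we use (2) and the fact that two vertical edges are never consecutive.
\end{proof}

Thus $\A_0$, $\B_0$ and $\C_0$ are finite categories whose arrows are the irreducible paths, and they can be computed from the growth problem.

\begin{lemma}\label{Lem-K}
Each arrow of $\K_0$ is the value of exactly one irreducible mixed path.
\end{lemma}

\begin{proof}
By Lemma \ref{Lem-NF}, an arrow of $\K_0$ is a pair of irreducible paths whose shadows are irreducible and equal in $\C_0$, hence identical. So it is enough to show that a mixed path is irreducible if and only if both of its parts are.

Either condition implies that the shadow is irreducible. This rules out the left sides of (C1), (C2), (A1) and (A2), in the mixed path and in its parts. The remaining left sides involve no edge over $s$ or $r$, so they occur in the mixed path exactly when they occur in its $\B$-part.
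\end{proof}

We now bring in $M$. If $M$ acts on a category $\mathbf D$ by functors, the semidirect product $\mathbf D\rtimes M$ has the same objects as $\mathbf D$. An arrow $x\to y$ is a pair $(m,f)$ with $f\colon xm\to y$, and
\[
(m,f)(n,g)=(mn,\,(f\cdot n)\,g).
\]
It is generated by $\mathbf D$ and arrows $m\colon x\to xm$, subject to the multiplication of $M$ and the relations
\begin{equation}\label{Eq-comm}
f\,m=m\,(f\cdot m).
\end{equation}

Let $M$ act trivially on $\A_0$ and $\C_0$. Let it act on $\B_0$ through the subscripts $\tau$, $\sigma$ and $p$, fixing $\bot$. This makes sense by the condition on the $\Delta_\sigma$, and it preserves the rules, shadows and plain edges. Put
\[
\A=\A_0\rtimes M,\qquad \B=\B_0\rtimes M,\qquad \C=\C_0\rtimes M .
\]
We get lenses $F\colon\A\to\C$ and $G\colon\B\to\C$, where the lift of $(m,u)$ is $m$ followed by the plain lift of $u$. This is \emph{the cospan of the growth problem}. Its proxy pullback is $\K=\K_0\rtimes M$, and $F$ depends only on $M$.

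\section{Its cones}

We keep the cospan of the last section. Compatible cones give no trouble, whatever the growth problem.

\begin{proposition}\label{Prop-Comp}
$\K$ is sync-minimal, and every compatible cone is independent.
\end{proposition}

\begin{proof}
The arrows $m$ and the mixed edges are lifts in $\K$, and they generate it by Lemma \ref{Lem-K}.

Let $\X$ be a compatible cone. Each of these generators can be lifted to $\X$, along $P$ or $Q$ as the case may be, and by compatibility the label of the lift is the generator itself. So any string of generators starting at $Rx$ has a lift at $x$, and every composite of lifts in $\X$ is of this form.

Each of the eight rules, each instance of (\ref{Eq-comm}) for an edge, and each product in $M$ is an equation holding in $\A$ or in $\B$. As lifting along $P$ and $Q$ preserves composition, the lifted equations hold in $\X$. Therefore every composite of lifts is the lift of some $m$ followed by an irreducible mixed path. By Lemma \ref{Lem-K}, its label determines both $m$ and the path.
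\end{proof}

\begin{proposition}\label{Prop-Incomp}
There is an incompatible cone if and only if the growth problem has a solution. There is a finite incompatible cone if and only if it has a finite solution.
\end{proposition}

\begin{proof}
\emph{From a cone to a solution.} Let $\X$ be a cone. Write $x\cdot f$ for the codomain of the lift of $f$ at $x$.

Compatibility can be tested on generators. It holds for the $m$'s and the plain edges, whose lifts are common lifts. It also holds for the extra edges of $\B$, because by Lemma \ref{Lem-NF} the only arrows of $\A$ over an identity or over $t$ are the plain ones. This leaves $\alpha$ and $\alpha'$.

Let $\beta_\bot$ and $\gamma_{(\bot,\bot)}$ stand for identities. By Lemma \ref{Lem-NF} again, the arrows of $\B$ over $s$ are the $s\beta_\tau$, and those over $r$ are the $r\gamma_p$. So for $x$ with $Px=0$, and for $y$ with $Py=2_\top$ and $Qy=2_\sigma$, we can write
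\[
Q(P^x(\alpha))=s\,\beta_{\chi(x)},\qquad Q(P^y(\alpha'))=r\,\gamma_{p(y)},
\]
with unique $\chi(x)\in T\cup\{\bot\}$ and $p(y)\in\Delta_\sigma\cup\{(\bot,\bot)\}$.

Lift both sides of (A2) at $y$ and apply $Q$. By (B4) and (C2) we get
\[
d_j\,s\,\beta_{p(y)_j}=d_j\,s\,\beta_{\chi(y\cdot d_j)} .
\]
Both paths are irreducible, so
\begin{equation}\label{Eq-p}
p(y)=\bigl(\chi(y\cdot d_1),\ \chi(y\cdot d_2)\bigr).
\end{equation}
Consequently, if $\X$ is incompatible then the set
\[
W=\{x\mid Px=0,\ \chi(x)\ne\bot\}
\]
is not empty.

Lifting $\alpha m=m\alpha$ and applying $Q$ gives $\chi(x\cdot m)=\chi(x)m$. So $W$ is an $M$-set and $\chi$ is equivariant.

For $x\in W$, the object $x\cdot\alpha$ lies over $(1_\top,1_{\chi(x)})$, so $t_\sigma$ can be lifted there, for any $\sigma\in\Sigma$. The object $y=x\cdot\alpha\cdot t_\sigma$ lies over $(2_\top,2_\sigma)$. Put
\[
x*\sigma=y\cdot d_2 .
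\]
By (B2) and (A1) we have $y\cdot d_1=x\cdot\alpha\cdot t\cdot d_1=x$. So (\ref{Eq-p}) says that $p(y)=(\chi(x),\chi(x*\sigma))$. This is not $(\bot,\bot)$, so it is in $\Delta_\sigma$, and in particular $x*\sigma\in W$. Finally, three uses of (\ref{Eq-comm}) give
\[
x\cdot\alpha\cdot t_\sigma\cdot d_2\cdot m=x\cdot m\cdot\alpha\cdot t_{\sigma m}\cdot d_2,
\]
which is the equivariance of $*$. Thus $W$ is a solution, and it is finite if $\X$ is.

\medskip
\emph{From a solution to a cone.} Let $W$ be a solution. The objects of $\X$ are the tuples in the first column below, where $w,w_1,w_2\in W$. The second column gives their images under $R$, and the other entries of a tuple range over all values for which this is an object of $\K$. The third column gives a restriction which applies only when $\epsilon=\top$.
\[
\begin{array}{l|l|l}
\text{object} & \text{over} & \text{if }\epsilon=\top\\ \hline
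w & (0,0) & \\
(w;\epsilon,\tau) & (1_\epsilon,1_\tau) & \tau=\chi(w)\\
(w_1,w_2;\epsilon,\sigma) & (2_\epsilon,2_\sigma) & (\chi(w_1),\chi(w_2))\in\Delta_\sigma\\
(w_1,w_2;\epsilon,\sigma,p) & (3_\epsilon,3_{\sigma,p}) & p=(\chi(w_1),\chi(w_2))
\end{array}
\]
Put $\X(x,x')=\K(Rx,Rx')$. An arrow out of $x$ is then given by its codomain and its label.

The monoid $M$ acts on the tuples entry by entry, fixing $\bot$ and $\top$, and the lift of $m$ at $x$ has codomain $xm$. The codomains of the lifts of the edges are as follows.
\[
\begin{array}{lrcl}
s: & w & \mapsto & (w;\bot,\bot)\\
\alpha: & w & \mapsto & (w;\top,\chi(w))\\
\beta_\tau: & (w;\bot,\bot) & \mapsto & (w;\bot,\tau)\\
t: & (w;\epsilon,\tau) & \mapsto & (w,w;\epsilon,\bot)\\
t_\sigma: & (w;\bot,\tau) & \mapsto & (w,w;\bot,\sigma)\\
 & (w;\top,\tau) & \mapsto & (w,w*\sigma;\top,\sigma)\\
d_j: & (w_1,w_2;\epsilon,\sigma) & \mapsto & w_j\\
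r: & (w_1,w_2;\epsilon,\sigma) & \mapsto & (w_1,w_2;\bot,\sigma,(\bot,\bot))\\
\alpha': & (w_1,w_2;\top,\sigma) & \mapsto & (w_1,w_2;\top,\sigma,(\chi(w_1),\chi(w_2)))\\
\gamma_p: & (w_1,w_2;\bot,\sigma,(\bot,\bot)) & \mapsto & (w_1,w_2;\bot,\sigma,p)\\
e_j: & (w_1,w_2;\epsilon,\sigma,p) & \mapsto & (w_j;\epsilon,p_j)
\end{array}
\]
The restrictions are respected. For $t$ this is because $\Delta_\bot$ is the diagonal, and for $t_\sigma$ it is the defining condition on a solution. The lifts of $\alpha$ and $\alpha'$ are given the labels
\[
(\alpha,\ s\,\beta_{\chi(w)})\qquad\text{and}\qquad(\alpha',\ r\,\gamma_{(\chi(w_1),\chi(w_2))}).
\]
Every other lift is labelled by the corresponding lift in $\K$.

We must check the relations of $\A$ and $\B$. For codomains, the eight rules are read off from the table. The point to note is that (B3) starts at an object over $1_\bot$ in $\B$, which forces $\epsilon=\bot$, so that $t_\sigma$ does not change $w$.

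For labels, only (A1) and (A2) need attention. They require the equations
\[
s\,\beta_\tau\,t\,d_j=1\qquad\text{and}\qquad r\,\gamma_p\,e_j=d_j\,s\,\beta_{p_j}
\]
in $\B$. The first follows from (B1) and (C1), the second from (B4) and (C2). The relations (\ref{Eq-comm}) hold because $\chi$ and $*$ are equivariant, and those of $M$ because it acts.

So $P$ and $Q$ are lenses. They lift the $m$'s and the plain edges in the same way, so $\X$ is a cone. It is incompatible at every $w\in W$, since $s\beta_{\chi(w)}\ne s$, and it is finite if $W$ is.
\end{proof}

\begin{theorem}\label{Thm-Growth}
The cospan of a growth problem has a pullback in $\Lens$ if and only if the problem has no solution. It has a pullback in the full subcategory of finite categories if and only if the problem has no finite solution.
\end{theorem}

\begin{proof}
By Theorem \ref{Thm-Proxy}, there is a pullback exactly when $\K$ is one. By Propositions \ref{Prop-DM} and \ref{Prop-Comp}, this is so exactly when all cones, or all finite cones, are compatible. Now apply Proposition \ref{Prop-Incomp}.
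\end{proof}

\section{Undecidability}

We use three facts about tilings. Berger \cite{Ber} showed how to compute, from a Turing machine, a tile set which has a tiling if and only if the machine does not halt. He also showed that some tile set has a tiling but no periodic one. Gurevich and Koryakov \cite{GK} showed that the existence of a periodic tiling is undecidable.

Finite categories and lenses are understood to be given by their tables.

\begin{theorem}\label{Thm-Main}
For a cospan of lenses between finite categories, the following are equivalent:

\noindent (1) it has a pullback in $\Lens$;

\noindent (2) its proxy pullback is a pullback in $\Lens$.

\noindent The set of cospans satisfying these conditions is recursively enumerable, and the halting problem is many-one reducible to it. In particular it is undecidable. This remains true when one leg is a certain fixed lens, from a category with seven objects to one with four.
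\end{theorem}

\begin{proof}
The equivalence is Theorem \ref{Thm-Proxy}.

From a Turing machine, compute Berger's tile set, then its growth problem, and then the cospan of that problem. By Proposition \ref{Prop-Tile} and Theorem \ref{Thm-Growth}, the cospan has a pullback if and only if there is no tiling, that is, if and only if the machine halts. The monoid $M$ is always $\{1,\pi_1,\pi_2\}$, so $F$ is always the same.

It remains to show recursive enumerability. Given a finite cospan, we can decide whether $\K$ is sync-minimal, and if it is not, there is no pullback. If it is, choose for each arrow $\kappa$ of $\K$ a string of lifts $S_\kappa$ with composite $\kappa$, taking the empty string for identities. By induction on the length of a string, a compatible cone is independent if and only if the following holds: for each $\kappa$ and each lift $\lambda$ composable with it, the strings $S_\kappa\lambda$ and $S_{\kappa\lambda}$ have the same lift at every object over the domain of $\kappa$.

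Cones are the models of a finite first-order theory, which can be written down from the cospan. By what we have just said, ``compatible and independent'' is a single sentence in its language. By Proposition \ref{Prop-DM}, $\K$ is a pullback exactly when this sentence holds in all models, and by the completeness theorem we can search for a proof of it.
\end{proof}

By Proposition \ref{Prop-Comp}, the cospans used here always have $\K$ sync-minimal and all compatible cones independent. So compatibility alone is responsible. Nor does it help to ask for the universal property only with respect to finite categories.

\begin{corollary}
(1) It is undecidable whether a cospan has a pullback in the category of finite categories and lenses.

\noindent (2) There is a cospan of lenses between finite categories which has a pullback in that category but none in $\Lens$.
\end{corollary}

\begin{proof}
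By Proposition \ref{Prop-Tile} and Theorem \ref{Thm-Growth}, the cospan coming from a tile set has a pullback among finite categories exactly when there is no periodic tiling. So (1) follows from the theorem of Gurevich and Koryakov. For (2), take a tile set which has a tiling but no periodic one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agu}
M.~Aguiar.
\newblock {\em Internal categories and quantum groups}.
\newblock PhD thesis, Cornell University, 1997.

\bibitem{AU}
D.~Ahman and T.~Uustalu.
\newblock Taking updates seriously.
\newblock In {\em Proceedings of the 6th International Workshop on Bidirectional Transformations}, CEUR Workshop Proceedings 1827, 2017.

\bibitem{Ber}
R.~Berger.
\newblock The undecidability of the domino problem.
\newblock {\em Memoirs of the American Mathematical Society}, 66, 1966.

\bibitem{CCJ}
E.~Chollet, B.~Clarke, M.~Johnson, M.~Songa, V.~Wang and G.~Zardini.
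\newblock Limits and colimits in a category of lenses.
\newblock In {\em Applied Category Theory 2021}, Electronic Proceedings in Theoretical Computer Science. arXiv:2105.05422.

\bibitem{DiM1}
M.~Di~Meglio.
\newblock {\em The category of asymmetric lenses and its proxy pullbacks}.
\newblock Master of Research thesis, Macquarie University, 2021.

\bibitem{DiM2}
M.~Di~Meglio.
\newblock Universal properties of lens proxy pullbacks.
\newblock In {\em Applied Category Theory 2022}, Electronic Proceedings in Theoretical Computer Science. arXiv:2307.16553.

\bibitem{DXC}
Z.~Diskin, Y.~Xiong and K.~Czarnecki.
\newblock From state- to delta-based bidirectional model transformations: the asymmetric case.
\newblock {\em Journal of Object Technology}, 10, 2011.

\bibitem{FLK}
F.~Foltz, C.~Lair and G.~M.~Kelly.
\newblock Algebraic categories with few monoidal biclosed structures or none.
\newblock {\em Journal of Pure and Applied Algebra}, 17:171--177, 1980.

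\bibitem{GK}
Yu.~Sh.~Gurevich and I.~O.~Koryakov.
\newblock Remarks on Berger's paper on the domino problem.
\newblock {\em Siberian Mathematical Journal}, 13:319--321, 1972.

\bibitem{JR}
M.~Johnson and R.~Rosebrugh.
\newblock Spans of delta lenses.
\newblock In {\em Proceedings of the 4th International Workshop on Bidirectional Transformations}, CEUR Workshop Proceedings 1396, 2015.

\bibitem{New}
M.~H.~A.~Newman.
\newblock On theories with a combinatorial definition of ``equivalence''.
\newblock {\em Annals of Mathematics}, 43:223--243, 1942.

\bibitem{PR79}
G.~L.~Peterson and J.~H.~Reif.
\newblock Multiple-person alternation.
\newblock In {\em 20th Annual Symposium on Foundations of Computer Science}, pages 348--363, 1979.

\bibitem{PR90}
A.~Pnueli and R.~Rosner.
\newblock Distributed reactive systems are hard to synthesize.
\newblock In {\em 31st Annual Symposium on Foundations of Computer Science}, pages 746--757, 1990.

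\end{thebibliography}

\end{document}
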